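# Cycles with increasing excedances and increasing deficiencies: the asymptotic number of 321-avoiding cyclic permutations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Elizalde [E, Theorem 4.3] proved that the cyclic permutations of $[n]$ whose excedances increase are counted by the Bell number $B_{n-1}$. His motivation was Stanley's question of how many cyclic permutations avoid a given pattern. A cycle of length $n\ge2$ avoids 321 exactly when its excedances and its deficiencies both increase. How to impose the second condition is left open in [E, §5.1]. We solve this problem asymptotically.

Let $c_n$ be the number of 321-avoiding cyclic permutations of $[n]$.

**Previous results.** The Catalan bound gives $c_n\le4^n$. Bóna and Cory [BC] proved $c_n\ge2c_{n-1}$ for $n\ge3$. Laudone [L1] proved that $\lim c_n^{1/n}$ exists, and Archer, Graves and Laudone [AGL] proved that the growth rate is at least $3.17$. To my knowledge, the best previous bounds are therefore
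$$3.17\le\lim c_n^{1/n}\le4.$$
See [L2] for a recent account of the problem.

**New results.** For a standard Brownian motion $W$, put
$$p(m)=\Pr\big(W(t+1)>W(t)\text{ for all }0\le t\le m\big),\qquad \lambda=-\lim_{m\to\infty}\frac{\log p(m)}m .$$
This is Shepp's constant [S]. The limit exists and lies in $(0,\infty)$ [LS]. Numerically, $\lambda\approx1.597$ [NZ].

**Theorem 1.** As $n\to\infty$,
$$c_n=4^n\exp\!\big(-(\kappa+o(1))\,n^{1/3}\big),\qquad \kappa=3\Big(\frac{\pi\lambda}{2}\Big)^{2/3}\approx5.54 .$$
In particular, $\lim c_n^{1/n}=4$.

**Corollary 2.** The sequence $(c_n)$ satisfies no nontrivial linear recurrence with polynomial coefficients. Its generating function is not D-finite, and hence not algebraic.

The upper bound (§3) computes the cost of avoiding 2-cycles. For the lower bound we construct many permutations that avoid 2-cycles with a margin (§4). We then use a determinant to turn them into cycles at negligible cost (§§5–8).

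The determinant identity is a relative of the BEST theorem, proved by rank-one averaging as in [MSS]. Section 8 adapts the Nash–Faber–Krahn method and the averaging argument of [CS]. We also use Donsker's theorem, Hoeffding's inequality, and Harris's inequality (increasing events in independent signs are positively correlated).

The minimum of $W(t+1)-W(t)$ over $[0,m]$ has no atoms. Indeed, on $[0,m+1]$ we can write $W(t)$ as $t\zeta$ plus an independent bridge, with $\zeta$ Gaussian. The minimum is then $\zeta$ plus an independent variable.

## 2. Encoding

A pair of words $a,b\in\{+,-\}^n$ is *balanced* if both have the same number of pluses. Its permutation $\sigma$ sends the position of the $k$th plus of $a$ to that of the $k$th plus of $b$, and likewise for minuses. It is a union of two increasing sequences, so it avoids 321.

Let $A_t,B_t$ count the pluses among the first $t$ letters of $a,b$. Put $h_t=A_t-B_t$ and $w_t=t-A_t-B_t$. Then
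$$\begin{aligned}2A_t&=t+h_t-w_t,& 2(t-A_t)&=t-h_t+w_t,\\ 2B_t&=t-h_t-w_t,& 2(t-B_t)&=t+h_t+w_t.\end{aligned}\tag{1}$$
If $h_y>0$, then $a_y=+$ if and only if $\sigma(y)>y$, and $b_y=+$ if and only if $\sigma^{-1}(y)<y$.

A 321-avoiding cycle with $n\ge2$ arises from the pair in which $a$ marks the positions of its excedances and $b$ marks their values. Its *height path* $h$ is the Motzkin path of [E], and $h_t>0$ for $0<t<n$.

Under the uniform measure on all $4^n$ pairs, the steps of $h$ are independently up, flat or down with probabilities $\frac14,\frac12,\frac14$. Given $h$, the increments of $w$ are independent fair signs at flat steps and zero elsewhere.

Finally, $c_n\le c_{n+1}$: insert $n+1$ just before the last entry.

## 3. The upper bound

In this section the walk may start at any height. Put $u(t)=t+h_t$ and $v(t)=t-h_t$. Each of these has independent increments $0,1,2$ with probabilities $\frac14,\frac12,\frac14$.

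A *candidate* is a pair $i<j$ such that step $i$ is up, step $j$ is down, and $u(i)=v(j)$. This common number is its *value*. A *twin* is a candidate with $w_i=w_j$. By (1), a twin of a balanced pair is a 2-cycle of $\sigma$.

The equation $u(i)=v(j)$ reads $j-i=h_i+h_j$. Thus twins are preserved by shifting or reversing time. The equation also forces an even number of flat steps in $(i,j]$, so $w_j-w_i$ is even for every candidate.

**Lemma 3.** Fix an integer $m\ge3$. Start at height $N$ and take $2mN$ steps. As $N\to\infty$, uniformly outside a set of height paths of probability $o(1)$,
$$\Pr(\text{no twin}\mid h)\le2p(m-2)+o(1).$$

*Proof.* Put $g=\lceil N^{0.1}\rceil$. Call $h$ *regular* if:

1. for all $t\le2mN$, we have $|h_t-N|\le N^{0.6}$, and the number of flat steps up to time $t$ is within $N^{0.6}$ of $t/2$;
2. any $g$ consecutive integers in $[N+3,(2m-2)N]$ include the value of a candidate.

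Condition 1 has probability $1-o(1)$. For condition 2, suppose $u$ or $v$ is currently at most $k-3$. It later steps from $k-2$ to $k$ with conditional probability at least $1/8$. Apply this successively to the multiples of 4 in a given interval of $g$ integers. Under condition 1, $u$ passes the interval before $v$ approaches it. So the probability that condition 1 holds and the interval contains no candidate value is at most $(63/64)^{\lfloor g/4\rfloor}$. Hence $h$ is regular with probability $1-o(1)$.

Fix a regular $h$, and consider the candidates with values in the range of condition 2. By Donsker's theorem, $w_{2Nt}/\sqrt N$ converges to $W(t)$. These candidates have $j=i+2N+o(N)$, and the numbers $i/(2N)$ become dense in $[0,m-2]$. So their differences $w_j-w_i$ all have the same sign with probability at most $2p(m-2)+o(1)$. It remains to show that a change of sign without a zero has probability $o(1)$.

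Split the candidates into $O(1)$ consecutive groups. Let consecutive groups share a candidate, and let the values in each group span at most $N/2$. For one group $(i_0,j_0),\dots,(i_r,j_r)$, write
$$w_{j_k}-w_{i_k}=X+(w_{i_r}-w_{i_0})+S_{\tau_k},\qquad X=w_{j_0}-w_{i_r}.$$
Here $S$ is the simple random walk whose steps are, for $k=0,1,\dots$ in turn, the signs in $(j_k,j_{k+1}]$ and the negated signs in $(i_k,i_{k+1}]$. The times $0=\tau_0\le\dots\le\tau_r\le N$ are deterministic and even, with gaps at most $2g$. The variable $X$ is a sum of at least $N/2$ signs not used in the other terms, so its point probabilities are $O(N^{-1/2})$.

Call an even integer *missed* if $S$ visits it by time $\tau_r$, but at none of the times $\tau_k$. A sign change without a zero forces $-X-(w_{i_r}-w_{i_0})$ to be missed. It therefore suffices to show that the expected number of missed integers is $o(\sqrt N)$.

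In expectation, $S$ visits $O(\sqrt N)$ integers, and $O(N^{1/4})$ during its last $\sqrt N$ steps. Consider an even integer first visited before those steps. With conditional probability $1-o(1)$, the walk returns to it at least $N^{1/5}$ times in the next $\sqrt N/2$ steps. After a return, it is at that integer at the next time $\tau_k$ with probability $\Omega(g^{-1/2})$. The returns provide $\Omega(N^{1/5}/g)$ successive trials. Since $N^{1/5}g^{-3/2}\to\infty$, the integer is missed with conditional probability $o(1)$. ∎

**Proof of the upper bound.** Fix $0<\nu<\lambda$, and choose $m$ with $3p(m-2)e^{\nu m}\le1$. For a small constant $\delta>0$ and a positive integer $H$, define a concave function on $[0,H]$ by
$$\Phi(0)=0,\qquad \Phi'(y)=\min\Big(\delta,\sqrt{2\nu(1/y-1/H)}\Big).$$
Then $\Phi(H)=\frac\pi2\sqrt{2\nu H}-O(1)$.

We claim that $\delta$ and $H_0$ can be chosen so that, for $H\ge H_0$ and every starting height $1\le N\le H$,
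$$e^{\nu mN/H}\,\mathbb E\big[e^{\Phi'(N)(h_{2mN}-N)};\ \text{no twin},\ h>0\big]\le1.\tag2$$
A single step has moment generating function $\cosh^2(x/2)\le e^{x^2/4}$. Also $N\Phi'(N)^2\le2\nu(1-N/H)$. Apply Lemma 3, with Cauchy–Schwarz on the exceptional paths. For $N$ above a constant $N_0$, independent of $\delta$ and $H$, the expectation is at most $3p(m-2)e^{\nu m(1-N/H)}$. This gives (2). For $N\le N_0$, the walk hits zero with probability at least $4^{-N_0}$, so (2) holds once $\delta$ is small and $H_0$ is large.

Let $q(N,t)$ be the probability that a $t$-step walk from $N$ has no twin, stays in $[1,H]$, and ends at $H$. Then
$$q(N,t)\le\exp\Big(\nu m+\Phi(N)-\Phi(H)-\frac{\nu t}{2H}\Big).\tag3$$
For $t<2mN$, this follows from the exponential Markov inequality with parameter $\Phi'(N)$ and concavity. For larger $t$, it follows by induction from (2), the Markov property and concavity.

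A cycle with $n\ge3$ gives a twin-free positive walk from $h_1=1$ to $h_{n-1}=1$. Such walks with maximum below $H_0$ have exponentially small probability. Otherwise, cut the walk at its maximum $H$, reverse the second part, and apply (3) twice:
$$\frac{c_n}{4^n}\le e^{-\Omega(n)}+O(n^2)\max_{H>0}\exp\Big(-\frac{\nu n}{2H}-\pi\sqrt{2\nu H}\Big).$$
By the arithmetic–geometric mean inequality,
$$\frac{\nu n}{2H}+\pi\sqrt{2\nu H}\ge3(\pi\nu/2)^{2/3}n^{1/3}.$$
Let $\nu\uparrow\lambda$. ∎

## 4. Good pairs

By monotonicity, assume from now on that $n$ is even. Put
$$\ell=\lceil\log n\rceil,\quad d(t)=\min(t,n-t),\quad \varphi(t)=t+2h_t,\quad Z(t)=w_{\varphi(t)}-w_t .$$
The *bulk* is $\{t:d(t)\ge n^{0.3}\}$, and the *zone* is $\{t:d(t)\ge n^{0.3}/2\}$.

Let $C_0$ be a sufficiently large absolute constant, and let $\eta>0$. A balanced pair is *good* if, for every $t$ in the zone:

- **(G1)** $C_0^{-1}d(t)^{2/3}\le h_t\le C_0d(t)^{2/3}$.
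- **(G2)** If $|t'-t|\le10h_t$, then $|h_{t'}-h_t|$ and $|w_{t'}-w_t|$ are at most $\ell|t'-t|^{1/2}$.
- **(G3)** $Z(t)\ge\eta\sqrt{h_t}$.
- **(G4)** For uniform $\varepsilon\in\{0,1\}^\ell$, the sum $\sum_{i=0}^{\ell-1}\varepsilon_iZ(\varphi^i(t))$ lies in any given interval of length $h_t^{0.255}$ with probability at most $h_t^{-0.15}$.

Set $\gamma=(\lambda/(2\pi^2))^{1/3}$, so that $\pi^2\gamma^2+\lambda/\gamma=\kappa$.

**Proposition 4.** For every $\lambda'>\lambda$ there is $\eta>0$ for which the number of good pairs is at least
$$4^n\exp\big(-(\pi^2\gamma^2+\lambda'/\gamma+o(1))n^{1/3}\big).$$

*Proof. Step 1: the height path.* Let $f$ on $[0,1]$ be the cycloid
$$x=\frac{\omega-\sin\omega}{2\pi},\qquad f(x)=\frac\gamma2(1-\cos\omega),\qquad 0\le\omega\le2\pi .$$
Direct integration gives $\int f'^2=\pi^2\gamma^2$ and $\int1/f=2/\gamma$. Put $\bar h(t)=n^{2/3}f(t/n)$. Then $\bar h\asymp d^{2/3}$ and $\bar h'=O(d^{-1/3})$.

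Fix the first $n_0=\lceil n^{0.3}/4\rceil$ steps so that they reach height $\lfloor\bar h(n_0)\rfloor$. This costs a factor $e^{-O(n^{0.3})}$. For $n_0<t\le n/2$, change the up and down probabilities to $\frac14\pm\frac12\delta_t$, where $\delta_t=\bar h(t)-\bar h(t-1)$.

By Hoeffding's inequality, the following has probability $1-o(1)$ under the new law. On every subinterval of $[n_0,n/2]$, of length $j$ say, the increment of $h-\bar h$ is at most $\ell\sqrt j/10$ in absolute value, and the number of flat steps is within $\ell\sqrt j/10$ of $j/2$.

The log-likelihood ratio has variance $O(n^{1/3})$ and mean
$$(1+o(1))\sum\delta_t^2\le\big(\tfrac12\pi^2\gamma^2+o(1)\big)n^{1/3}.$$
By Chebyshev's inequality, these half-paths have original probability at least $\exp(-(\frac12\pi^2\gamma^2+o(1))n^{1/3})$.

Some final height accounts for at least a fraction $1/n$ of this probability. Join a half-path ending there to the reversal of another. The resulting paths have total probability at least $\exp(-(\pi^2\gamma^2+o(1))n^{1/3})$. They satisfy (G1) and the height part of (G2), and $h_t\sim\bar h(t)$ uniformly for $d(t)\ge n_0$. Condition on one such path.

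*Step 2: condition (G3).* Choose $m$ with $p(m)/2\ge e^{-\lambda'm}$. Then choose $\eta>0$ with
$$\Pr\Big(\min_{0\le t\le m}(W(t+1)-W(t))>\eta\Big)>p(m)/2 .$$
Cover the zone by blocks $[t_i,t_{i+1}]$, where $t_{i+1}=t_i+2mh_{t_i}$. The number of blocks is
$$(1+o(1))\int_0^n\frac{dt}{2m\bar h(t)}=(1+o(1))\frac{n^{1/3}}{m\gamma}.$$
Let $E_i$ be the event that (G3) holds on block $i$. By Donsker's theorem, $\Pr(E_i)\ge e^{-\lambda'm}$ for all $i$ when $n$ is large. Each $E_i$ is increasing in the signs of $w$. Harris's inequality gives, for $E=\bigcap E_i$,
$$\Pr(E)\ge\exp\big(-(\lambda'/\gamma+o(1))n^{1/3}\big).$$

*Step 3: the other conditions.* Suppose an event $D$ depends only on signs within distance $O(\ell h_t)$ of a point $t$ in the zone. Only $O(\ell)$ of the $E_i$ involve these signs. Let $E'$ be the intersection of the others. Independence gives $\Pr(D\cap E)\le\Pr(D)\Pr(E')$, and Harris's inequality gives $\Pr(E)\ge e^{-O(\ell)}\Pr(E')$. Hence
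$$\Pr(D\mid E)\le e^{O(\ell)}\Pr(D).$$
It thus suffices to show that each instance of (G2) or (G4) fails with probability $e^{-\Omega(\ell^2)}$ before conditioning on $E$. For (G2), this is Hoeffding's inequality.

For (G4), the variables $Z(\varphi^i(t))$ are independent and have point probabilities $O(h_t^{-1/2})$. Scan them in order, selecting one whenever the subset sums of the selected variables remain more than $h_t^{0.255}$ apart. Stop after $q=\lceil0.15\log_2h_t\rceil\le\ell/2$ selections.

A variable is rejected only if it is within $h_t^{0.255}$ of a $\{0,\pm1\}$-combination of those already selected. This has conditional probability
$$O(3^qh_t^{0.255-0.5})\le h_t^{-0.007}.$$
So we obtain $q$ selections except with probability at most $2^\ell h_t^{-0.007\ell/2}=e^{-\Omega(\ell^2)}$. In that case, conditioning on the unselected bits $\varepsilon_i$ bounds the probability in (G4) by $2^{-q}$. ∎

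## 5. From good pairs to cycles

Constants may now depend on $\eta$. All estimates are uniform over good pairs.

Divide $[n]$ into consecutive *cells* of length $s=\ell^3$, the last possibly shorter. A *double cell* is a union of two adjacent cells. Two pairs have the same *type* if their words $b$ agree and their words $a$ have equally many pluses in each cell.

Fix a good pair $(a^\circ,b)$. Choose $(a,b)$ uniformly from its type, and choose independent fair *marks* $\xi_y\in\{0,1\}$. Different cells are independent. Call $(y,y+1)$ a *gate* if
$$\xi_y=1,\qquad\xi_{y+1}=0,\qquad a_y\ne a_{y+1}.$$
Gates are disjoint. Let $y^*$ be the other point of the gate containing $y$, or $y$ itself if there is none. By (G2), every cell in the zone contains both letters. Therefore, for a double cell $J$ in the zone containing $y$ and $y+1$,
$$\Pr\big((y,y+1)\text{ is a gate}\mid\text{letters and marks outside }J\big)\ge\frac1{4s}.\tag4$$

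Let $\sigma$ be the permutation of $(a,b)$. Let $\Gamma$ be the graph with edges $\{y,\sigma(y)\}$ and $\{y,y^*\}$. Let $Q$ be the doubly stochastic matrix that sends $y$ to $\sigma(y)$ or $\sigma(y^*)$ with equal probability. Put $z=1-n^{-3}$.

The next two propositions are proved in §§7–8.

**Proposition 5.** With probability $1-o(1)$, the bulk lies in one component of $\Gamma$.

**Proposition 6.** Uniformly for $x$ in the bulk,
$$\mathbb E\sum_{i\ge1}\frac{z^i}{i}Q^i(x,x)=O(\ell h_x^{-1.005}).$$

**Proof of the lower bound.** Exchanging the two letters of $a$ at a gate exchanges $\sigma(y)$ and $\sigma(y+1)$. Call this a *flip*. Flips preserve the gates, the matrix $Q$, and the components of $\Gamma$. For fixed marks, they partition the balanced pairs into *flip classes*.

Let $\Pi$ be the permutation matrix of a uniform member of one flip class. It equals $Q$ plus a sum of rank-one matrices with independent fair signs. The determinant $\det(I-z\Pi)$ is affine in each sign, so its average is $\det(I-zQ)$. On the other hand, if $\Pi$ has $k$ cycles, then
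$$0<\det(I-z\Pi)=\prod_{\text{cycles }C}(1-z^{|C|})\le n^{-2k}.$$

Let $p_k$ be the fraction of the class with $k$ cycles, and let $k_0$ be the number of components of $\Gamma$. If a member has more than $k_0$ cycles, some gate joins two of its cycles, and flipping that gate merges them. Thus $p_k\le np_{k-1}$ for $k>k_0$, and
$$\det(I-zQ)\le\sum_{k\ge k_0}p_kn^{-2k}\le p_{k_0}.\tag5$$

Next,
$$-\log\det(I-zQ)=\sum_x\sum_{i\ge1}\frac{z^i}iQ^i(x,x).$$
A point outside the bulk contributes at most $3\log n$. By Proposition 6 and (G1), the expectation of the whole sum is
$$O\Big(\ell n^{0.3}+\ell\sum_{d=1}^nd^{-0.67}\Big)=O(\ell n^{0.33}).$$
So, with probability $1-o(1)$, the bulk lies in one component and $\det(I-zQ)\ge\exp(-n^{0.331})$.

Average over the types that contain good pairs. For some choice of marks, at least half of the pairs in their union have both properties. Apply (5) to the flip classes of these pairs. If there are $\mathcal G$ good pairs, we obtain at least $\frac12\mathcal G\exp(-n^{0.331})$ pairs for which one cycle contains the whole bulk. Their height paths are within $s+1$ of those of good pairs, so they are positive on the bulk.

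Restrict each permutation to that cycle and relabel increasingly. This gives a 321-avoiding cycle of length at most $n$. By the observation after (1), the pair is determined by this cycle, the number of deleted points to the left of the bulk, and the letters outside the bulk. Consequently
$$nc_n\ge\sum_{j\le n}c_j\ge\mathcal G\exp\big(-n^{0.331}-O(n^{0.3})\big).$$
Since $0.331<1/3$, Proposition 4 with $\lambda'\downarrow\lambda$ gives the lower bound in Theorem 1. ∎

## 6. Local geometry

In §§6–8, the symbols $A,h,w,\varphi,Z$ refer to the fixed good pair $(a^\circ,b)$, while $\sigma$ and $Q$ are random. Write $X\lesssim Y$ or $X=\tilde O(Y)$ when $|X|\le\ell^CY$ for a constant $C$.

Fix $x$ in the bulk, and put
$$T=\sqrt{h_x},\qquad L=\lfloor T^{0.995}\rfloor,\qquad V=[x-10LT^2,\,x+10LT^2].$$
Note that $T=\Omega(n^{0.1})$ and $LT^2=o(d(x))$. All points considered below lie well inside the concentric interval $V^+$ of twice the length. This interval lies in the zone, and (G2) gives $h\sim T^2$ on it.

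Let $F_+(y)$ be the position of the $A_y$th plus of $b$. Let $F_-(y)$ be the position of its $(y-A_y)$th minus. Both maps are nondecreasing. By (G2), an interval of length $j\le9T^2$ contains each letter $j/2+O(\ell\sqrt j)$ times, in both $a^\circ$ and $b$. It follows that
$$F_\pm(y)=y\pm2h_y+O(\ell T),\tag6$$
$$|F_\pm(y)-F_\pm(y')|^{1/2}=|y-y'|^{1/2}+O(\ell)\qquad(|y-y'|\le T^2).\tag7$$
By (1), the point $y'=F_\pm(y)$ satisfies
$$y'\mp h_{y'}=y\pm h_y\pm(w_{y'}-w_y).\tag8$$

Call $y\to y'$ a *move of sign $\pm$* if $|y'-F_\pm(y)|\le\ell^4$. For every $a$ in the type, $\sigma(y)=F_{a_y}(y)+O(s)$ and $\sigma^{-1}(y)=y+O(T^2)$. In particular, every transition of $Q$ is a move.

**Lemma 7.** There are a number $P\sim2T^2$ and a continuous piecewise linear function $\theta$ on $V^+$, with $\theta(x)=0$ and all slopes $1+o(1)$, such that every move of sign $\pm$ satisfies
$$\eta T/2\le\theta(y')-\theta(y)\mp P\le2\ell T .$$

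*Proof.* Interpolate $h$ linearly on a grid of mesh $\lfloor T^2/\ell^4\rfloor$, obtaining $\tilde h$. By (G2), $\tilde h-h=O(T/\ell)$ and $\tilde h'=O(\ell^3/T)$. Define $\tilde\varphi$ by
$$\tilde\varphi(y)-\tilde h(\tilde\varphi(y))=y+\tilde h(y).$$
Its slopes are $1+O(\ell^3/T)$.

Put $P=\tilde\varphi(x)-x$ and $\theta(y)=y-x$ on $[x,\tilde\varphi(x)]$. Extend $\theta$ by $\theta(\tilde\varphi(y))=\theta(y)+P$. Covering $V^+$ takes $O(L)$ iterations, and $L\ell^3/T=o(1)$. So $\theta$ has slopes $1+o(1)$.

By (6), (8) and (G2),
$$F_+(y)=\tilde\varphi(y)+Z(y)+O(T/\ell),\qquad F_-(y)=\tilde\varphi^{-1}(y)+Z(F_-(y))+O(T/\ell).$$
Conditions (G2) and (G3) give $(\eta-o(1))T\le Z\le(\sqrt2+o(1))\ell T$, which proves the claim. ∎

Write $\theta(y)=r(y)P+\psi(y)$, with $r(y)\in\mathbb Z$ and $-P/2\le\psi(y)<P/2$. Call $r$ the *ring* and $\psi$ the *angle*.

A sequence of at most $3L$ moves from $x$ stays in $V$. Each move changes the ring by one and increases the angle by at least $\eta T/2$. The angle does not wrap around, because $L\ell T=o(P)$. In particular,
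$$\text{any two terms of such a sequence are at distance at least }\eta T/3.\tag9$$

## 7. Proof of Proposition 5

It suffices to show that $x$ and $x+1$ lie in different components with probability $o(1/n)$. Put $\Delta=2\ell T$, and for $0\le k\le L$ define
$$R_k=\{y:|r(y)|\le k,\ -10(k+1)\Delta\le\psi(y)\le\Delta\}.$$
For $k<L$, let $S_k=R_{k+1}\setminus R_k$. By Lemma 7, iterating $\sigma^{-1}$ from a point of $R_k$ decreases the angle until the orbit enters $S_k$.

The set $S_k$ consists of one interval in each of the rings $-k-1,\dots,k+1$. For every $a$, consecutive intervals are joined by an edge of $\sigma$. To see this, take a plus in the first interval whose angle is about $\Delta$ above the bottom of $R_{k+1}$.

A *wall* of a two-colouring is a pair $(y,y+1)$ with different colours. Call a colouring of $S_k$ *admissible* if consecutive intervals without walls have the same colour. There are at most $n^j2^{2j+1}\le(8n)^j$ admissible colourings with $j\ge1$ walls. Each extends uniquely to $R_k$ by the rule $\chi(y)=\chi(\sigma^{-1}(y))$.

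Fix a colouring of $S_k$. We claim that
$$\Pr(\text{its extension has at least }M\text{ walls in }R_k\text{, none a gate})\le2e^{-M/(16s^2)}.\tag{10}$$
There are two ways to group consecutive cells into double cells. If there are $M$ walls, then in one of the two groupings at least $M/(4s)$ double cells contain a wall.

For a fixed grouping, expose the double cells meeting $R_{k+1}$ in increasing order of angle. Since $s=o(T)$, the colours in $J\cap R_k$ are known before the double cell $J$ is exposed. If they show a wall, it is a gate with conditional probability at least $1/(4s)$, by (4). This proves (10).

Now suppose that $x$ and $x+1$ are in different components. Colour the component of $x$ black and everything else white. This colouring is $\sigma$-invariant, is admissible on each $S_k$, and has no wall at a gate. Let $M_k$ and $m_k$ count its walls in $R_k$ and $S_k$.

We have $M_0\ge1$ and $M_{k+1}\ge M_k+m_k$. Also $m_k\ge1$, since otherwise $S_k$, and hence $R_k$, would have only one colour. As $M_L\le n<(1+L^{-1/2})^L$, some $k<L$ satisfies $M_k\ge m_k\sqrt L$. By (10), the probability of this is at most
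$$2L\sum_{j\ge1}(8n)^j\exp\big(-j\sqrt L/(16s^2)\big)=o(1/n).\qquad∎$$

## 8. Proof of Proposition 6

We first construct a random map that spreads each point over many places using few moves. Put
$$K=\lceil T^{0.24}\rceil,\qquad G=F_-F_+,\qquad \Psi_\varepsilon=(F_+G^{\varepsilon_{\ell-1}})\cdots(F_+G^{\varepsilon_0}),$$
where products denote composition. Define
$$\Xi(y)=\Psi_\varepsilon F_+^\beta G^\alpha(y)+\rho .$$
Here $\alpha,\beta\in[K]$, $\rho\in[K^2]$ and $\varepsilon\in\{0,1\}^\ell$ are uniform, and independent of each other and of the letters and marks. For $f:[n]\to\mathbb R$, put
$$\mathcal E(f)=\sum_y(f(y+1)-f(y))^2+\sum_y(f(\sigma(y))-f(y))^2 .$$

**Lemma 8.**

- (a) For $y\in V$, every possible value of $\theta(\Xi(y))-\theta(y)$ is within $\tilde O(KT)$ of $P\mathbb Z$.
- (b) For $y\in V$ and every $y'$, we have $\Pr(\Xi(y)=y')\lesssim K^{-4}T^{-0.3}$.
- (c) For every $a$ in the type, every outcome of $\Xi$ and every $f$,
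$$\sum_{y\in V}(f(y)-f(\Xi(y)))^2\lesssim K^4\mathcal E(f).$$

*Proof.* (a) Lemma 7 gives $\theta(\Xi(y))-\theta(y)=(\beta+\ell)P+\tilde O(KT)$. This also shows that $y$ and $\Xi(y)$ determine $\beta$.

(b) Let $t'=F_+(t)$ and $t''=G(t)$. Applying (8) twice gives
$$t''-t=2(w_{t'}-w_t)-(h_{t''}-h_t)-(w_{t''}-w_t).$$
By (6) and (G2), $G(t)=t+2Z(t)+\tilde O(T^{1/2})$.

After $i$ factors of $\Psi_\varepsilon$, the image of $t$ is $\varphi^i(t)+O(\ell^2T)$. Changing the argument of $Z$ by $O(\ell^2T)$ changes its value by $\tilde O(T^{1/2})$. By (7), $F_+$ preserves differences of size $O(\ell^2T)$ up to the same error. Summing over the $\ell$ factors,
$$\Psi_\varepsilon(t)=F_+^\ell(t)+2\sum_{i<\ell}\varepsilon_iZ(\varphi^i(t))+\tilde O(T^{1/2}).\tag{11}$$
In particular, $\Xi(y)=F_+^{\ell+\beta}G^\alpha(y)+\tilde O(T)$.

The points $G^\alpha(y)$ increase with $\alpha$, with gaps at least $\eta T$. Since $K\ell=o(T^{1/2})$, (7) shows that their images under $F_+^{\ell+\beta}$ have gaps at least $\eta T/2$. So the equation $\Xi(y)=y'$ leaves one choice of $\beta$ and $\tilde O(1)$ choices of $\alpha$.

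Given these, it confines the sum in (11) to an interval of length $\tilde O(T^{1/2})$. By (G4), this has probability $O(T^{-0.3})$. The value of $\rho$ is then determined. This proves (b).

(c) The cell of $y$ contains a point $y_1$ with either prescribed letter $\pm$, and $\sigma(y_1)=F_\pm(y)+O(s)$. So $y$ is joined to $F_\pm(y)$ by $O(s)$ unit steps and one edge of $\sigma$. By (7), each step or edge is used for $\tilde O(1)$ values of $y$. Cauchy–Schwarz gives
$$\sum_y(f(y)-f(F_\pm(y)))^2\lesssim\mathcal E(f),\tag{12}$$
where $y$ ranges over the region under consideration.

By (7) and monotonicity, a composition of $O(K)$ maps $F_\pm$ sends only $\tilde O(K^2)$ points into any interval of length $K^2$.

Telescope along the $O(K)$ maps in $\Xi$. Cauchy–Schwarz contributes a factor $O(K)$, there are $O(K)$ sums, and each is $\tilde O(K^2)\mathcal E(f)$ by (12). The final shift consists of at most $K^2$ unit steps, each used for $\tilde O(K^2)$ values of $y$. Both contributions are $\tilde O(K^4)\mathcal E(f)$. ∎

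Let $e_x$ be the unit row vector at $x$. For $0\le j\le L$, define
$$\mu_j=e_x\Big(\sum_{i=0}^{2L}Q^i\Big)\Big(\frac{I+Q}2\Big)^j,\qquad M=T^{-1.015},\qquad f_j=\max(\mu_j-M,0).$$
These vectors are supported in $V$. We show that the expected squared Euclidean norm of $f_j$ decays geometrically.

**The energy controls the norm.** Fix the letters and marks. We have $\mu_j\le\sum_{i\le3L}e_xQ^i$. In its first $3L$ steps, the $Q$-chain from $x$ increases its angle by at least $\eta T/2$ per step, without wrapping around. By Lemma 8(a), it therefore visits the set of possible values of $\Xi(y)$ only $\tilde O(K)$ times. Lemma 8(b) gives
$$\mathbb E_\Xi\,\mu_j(\Xi(y))\lesssim K^{-3}T^{-0.3}\le T^{-1.02}.$$
By Markov's inequality, $f_j(\Xi(y))=0$ with probability at least $1/2$, for every $y\in V$. Lemma 8(c) now yields
$$\|f_j\|^2\le2\,\mathbb E_\Xi\sum_{y\in V}(f_j(y)-f_j(\Xi(y)))^2\lesssim T^{0.96}\mathcal E(f_j).\tag{13}$$

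**The norm decreases by the energy.** By the definition of $Q$,
$$\mu_{j+1}(\sigma(y))=\tfrac12\mu_j(\sigma(y))+\tfrac14\mu_j(y)+\tfrac14\mu_j(y^*).$$
By convexity, $f_{j+1}(\sigma(y))$ is at most the same average of values of $f_j$. Squaring, summing over $y$ and using the formula for a variance gives
$$\|f_j\|^2-\|f_{j+1}\|^2\ge\frac18\sum_y(f_j(\sigma(y))-f_j(y))^2+\frac18\sum_{\text{gates }(y,y+1)}(f_j(y+1)-f_j(y))^2 .$$

Let $J$ be a double cell containing $y$ and $y+1$. The value $\mu_j(y)$ is a weighted sum, over sequences of at most $3L$ moves from $x$ to $y$, of products of entries of $Q$. By (9), all rows of $Q$ involved are indexed by points at distance at least $\eta T/3$ from $y$. Within the fixed type, a row depends only on the letters and marks in its own cell and the adjacent cells. Hence $f_j(y)$ does not depend on the letters and marks in $J$, and the same holds for $f_j(y+1)$.

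We may therefore apply (4) to obtain
$$\mathbb E\|f_j\|^2-\mathbb E\|f_{j+1}\|^2\ge\frac1{32s}\,\mathbb E\,\mathcal E(f_j).$$
Together with (13), this gives, for large $n$,
$$\mathbb E\|f_L\|^2\le(2L+1)^2(1-T^{-0.97})^L\le M^2 .$$
Thus $\mathbb E\max\mu_L\le2M$.

**Return probabilities.** For $L\le i\le2L$, the coefficient of $e_xQ^i$ in $\mu_L$ is 1. The columns of every power of $Q$ sum to 1. So, for $k\ge1$,
$$\sum_{i=kL}^{(k+1)L-1}Q^i(x,x)\le\sum_y\mu_L(y)\,Q^{(k-1)L}(y,x)\le\max\mu_L .$$
By (9), $Q^i(x,x)=0$ for $1\le i<L$. Hence
$$\mathbb E\sum_{i\ge1}\frac{z^i}iQ^i(x,x)\le\frac{2M}L\sum_{k\ge1}\frac{z^k}k=O(\ell T^{-2.01}).$$
This proves Proposition 6 and completes the proof of Theorem 1. ∎

## 9. Proof of Corollary 2

We use the G-function criterion, as in [G]. Suppose that $C(t)=\sum c_nt^n$ is D-finite. Its coefficients are integers of at most exponential growth, so it is a G-function. By the André–Chudnovsky–Katz theorem [Le, Théorème 5], its minimal differential equation has only regular singular points, with rational exponents. Just to the left of $1/4$, it is therefore a finite sum
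$$C(t)=\sum_{\alpha,j}(1-4t)^\alpha\log^j(1-4t)\,g_{\alpha,j}(t),$$
where each $g_{\alpha,j}$ is analytic at $1/4$.

By Theorem 1, $c_n4^{-n}$ decays faster than every power of $n$. So all derivatives of $C$ are bounded on $[0,1/4)$. Expand the $g_{\alpha,j}$ in powers of $1-4t$ and collect terms. Any surviving term with a logarithm, or with an exponent outside $\mathbb Z_{\ge0}$, would make some derivative unbounded. Hence $C$ continues analytically through $1/4$.

But Theorem 1 shows that $C$ has radius of convergence $1/4$, and its coefficients are nonnegative. This contradicts Pringsheim's theorem. ∎
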